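\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\cov}{cov}

\title[The five-edge intersection problem for $n\ge1000$]{The Erd\H{o}s Five-Edge Intersection Problem for all $n\ge 1000$, with the Extremal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(n,k)$ be the least size of an $n$-vertex graph that shares at least $k$ edges with each of its relabellings. Erd\H{o}s asked whether $f(n,5)=2n-2$. Fang and Hou proved this for all $n$ beyond an unspecified threshold. We prove that
\[
 f(n,5)=2n-2\qquad\text{for every } n\ge1000,
\]
and that in this range the extremal graphs are exactly the cones over $2$-regular graphs. The formula is false for $n=7$ and $n=8$. The same method determines $f(n,k)$ exactly for every $k=\lfloor r^2/3\rfloor+2$ with $r\ge3$, once $n$ exceeds an explicit bound.
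\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. Given a graph $G$ and a permutation $\pi$ of $V(G)$, let $I_G(\pi)$ count the edges $xy$ for which $\pi(x)\pi(y)$ is also an edge. Put
\[
 \mu(G)=\min_\pi I_G(\pi),\qquad
 f(n,k)=\min\{|E(G)|:|V(G)|=n,\ \mu(G)\ge k\}.
\]
Erd\H{o}s posed the problem of determining $f(n,k)$ in 1977; see \cite{FH,Z2} for its history. Mullin's example, the wheel, gives $f(n,5)\le 2n-2$, and Erd\H{o}s suggested that it is optimal.

\begin{conjecture}\label{conj}
$f(n,5)=2n-2$.
\end{conjecture}

Fang and Hou \cite{FH} proved the conjecture for all sufficiently large $n$. Their argument takes a limit along a sequence of counterexamples. It gives no value for the threshold and does not identify the extremal graphs. \.Zak \cite{Z2} then proved $f(n,4)=2n-4$, also for unspecified large $n$. For a given $n$, the lower bounds on $f(n,5)$ known to us are the averaging bound $\sqrt{5\binom n2}$ and \.Zak's bound $2n-10n^{2/3}-7$ from \cite{Z1}.

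Our main result gives an explicit range and all extremal graphs in that range. Write $\vee$ for the join of graphs.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with $n\ge1000$ vertices and at most $2n-2$ edges. Then $\mu(G)\ge5$ if and only if $G=K_1\vee R$ for some $2$-regular graph $R$. In particular,
\[
 f(n,5)=2n-2\qquad\text{for every }n\ge1000 .
\]
\end{theorem}

Some lower bound on $n$ is necessary: Lemma~\ref{lem:small} shows that Conjecture~\ref{conj} fails for $n=7$ and $n=8$. We do not settle the range $9\le n\le999$.

Our second result shows that $f(n,5)=2n-2$ is the first of an infinite sequence of exact formulas.

\begin{theorem}\label{thm:general}
Let $r\ge3$, $t=r+1$ and $k=\lfloor r^2/3\rfloor+2$, and let $s$ be the integer nearest to $r/3$. If $n\ge(10t)^{21}$, then
\[
 f(n,k)\ge\binom s2+\left\lceil\frac{t(n-s)}2\right\rceil .
\]
Equality holds if also $n\ge5t^{s+1}$.
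\end{theorem}

For example, for large $n$,
\[
 f(n,7)=\left\lceil\tfrac{5(n-1)}2\right\rceil,\quad f(n,10)=3n-5,\quad
 f(n,14)=\left\lceil\tfrac{7n}2\right\rceil-6,\quad f(n,18)=4n-7 .
\]

We follow the plan of Fang and Hou: exchange a core of high-degree vertices at random with a buffer of low-degree vertices, and then pack the rest. Finding the buffer by counting degree deficits is also their idea, and cores of unbounded size appear in \cite{Z1,Z2}. Three changes produce the explicit range. First, our core is defined by the constant cutoff $17$, so it may have linear size and the rest can be packed by transpositions. Second, buffer vertices need disjoint outside neighbourhoods only within small groups. Third, the neighbours of the most heavily loaded buffer vertices are matched at random with reserved vertices, which we call anchors. This removes the need to treat almost-universal vertices separately, and its equality case identifies the extremal graphs.

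Section~2 contains the constructions and the packing tools. Section~3 builds the anchored buffers. Theorems~\ref{thm:main} and~\ref{thm:general} are proved in Sections~4 and~5, and Section~6 discusses the ranges of $n$.

\section{Preliminaries}

We write $N(v)$ and $d(v)$ for the neighbourhood and degree of $v$, and put $N_X(v)=N(v)\cap X$ and $d_X(v)=|N_X(v)|$. The numbers of edges in $G$, inside $X$, and between $X$ and $Y$ are $e(G)$, $e(X)$ and $e(X,Y)$.

We begin with the constructions. The case $s=1$, $q=2$ of the first lemma is the upper bound in \cite{FH}.

\begin{lemma}\label{lem:upper}
Let $R$ be a graph on $n-s$ vertices with minimum degree at least $q$ and no cycle of length at most $s$. Then
\[
 \mu(K_s\vee R)\ge\min\{n-1,\ s^2+2s(q-1)+2\}.
\]
\end{lemma}

\begin{proof}
Take two copies on one vertex set, and let $U,U'$ be the vertex sets of their copies of $K_s$. A vertex of $U\cap U'$ lies in $n-1$ common edges, so suppose that $U\cap U'=\emptyset$. All $s^2$ pairs between $U$ and $U'$ are common edges. The set $U$ induces a forest in the second copy of $R$, so it meets at least $sq-(s-1)$ edges of that copy. These edges are common and avoid $U'$. The same holds with the copies exchanged.
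\end{proof}

The next lemma uses the classical argument of Erd\H{o}s and Sachs \cite{ES}.

\begin{lemma}\label{lem:girth}
If $q\ge2$ and $N>4(q+1)^{s+1}$, then there is an $N$-vertex graph with $\lceil qN/2\rceil$ edges, minimum degree $q$, and no cycle of length at most $s$.
\end{lemma}

\begin{proof}
Give each vertex capacity $q$, except that one vertex gets $q+1$ if $qN$ is odd. Among graphs with no cycle of length at most $s$ and no degree above its capacity, take one with most edges. Suppose that some capacity is unused. By parity at least two units are unused, say at $x$ and $y$, where possibly $x=y$.

Some vertex $a$ has distance at least $s+2$ from both $x$ and $y$. If $a$ is isolated, add $xa$. Otherwise replace an edge $ab$ by $xa$ and $yb$. A new cycle contains either an old path from $\{a,b\}$ to $\{x,y\}$ or an old $a$--$b$ path avoiding $ab$, so its length exceeds $s$. This contradicts maximality.
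\end{proof}

\begin{lemma}\label{lem:small}
$f(7,5)\le11$ and $f(8,5)\le13$.
\end{lemma}

\begin{proof}
For $a=2,3$, the disjoint union of $K_5$ and $K_a$ has $11$ and $13$ edges, respectively. Two copies whose small cliques share $i$ vertices have $\binom i2+2\binom{a-i}2+\binom{5-a+i}2$ common edges. The values are $5,6,11$ for $a=2$ and $7,5,7,13$ for $a=3$.
\end{proof}

We turn to packing. We build a permutation as a partial bijection $\psi$ from a \emph{source} copy of $V(G)$ to a \emph{target} copy. Sources in its domain and targets in its range are \emph{placed}. A \emph{conflict} is an edge that $\psi$ maps to an edge.

For $C\subseteq V(G)$, write $Z=V(G)\setminus C$ and $h=|C|$. The \emph{type} of $z\in Z$ is
\[
 (j(z),p(z))=(d_C(z),d_Z(z)).
\]
For $X\subseteq Z$, let $\bar j(X)$ and $\bar p(X)$ be the averages of $j$ and $p$ over $X$, taken to be $0$ if $X=\emptyset$. Distances between vertices of $Z$ are always measured in $G[Z]$. A subset of $Z$ is \emph{scattered} if its vertices have pairwise distance at least $3$.

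Let $D\le K$ be positive integers. We call $C$ a \emph{$(K,D)$-core} if
\[
 Kp(z)+Dj(z)\le K^2\qquad\text{for all }z\in Z .
\]
In particular $p(z)\le K$. The \emph{excess} of $c\in C$ is $\ex(c)=\max\{d_Z(c)-K,0\}$, and $M=\sum_{c\in C}\ex(c)$ is the total excess.

We say that $\psi$ \emph{covers} the core if, for every $c\in C$, both $\psi(c)$ and $\psi^{-1}(c)$ are defined and are vertices of $Z$ with $p\le D$. The \emph{loads} of a source $x\in Z$ and a target $y\in Z$ are then
\[
 \lambda(x)=\sum_{c\in C:\ \psi^{-1}(c)\in N(x)}\ex(c),\qquad
 \lambda(y)=\sum_{c\in C:\ \psi(c)\in N(y)}\ex(c).
\]
For every extension $\pi$ of $\psi$, summing over placed neighbours gives
\begin{equation}\label{eq:blocked}
 \sum_{w\in N(x)}d_Z(\pi(w))\le K^2+\lambda(x),\qquad
 \sum_{w\in N(y)}d_Z(\pi^{-1}(w))\le K^2+\lambda(y).
\end{equation}
Indeed, a neighbour in $C$ contributes at most $D$. A neighbour in $Z$ contributes at most $K$, or at most $K+\ex(c)$ if it is paired with $c\in C$.

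Part (b) below is a variant of the Sauer--Spencer argument \cite{SS} and of its list version \cite{GKMY}.

\begin{lemma}\label{lem:complete}
Let $\psi$ cover a $(K,D)$-core and leave $N$ sources unplaced.
\begin{enumerate}[label=\textup{(\alph*)}]
\item An unplaced vertex of load $\lambda$ has at most $K^2+\lambda$ unplaced partners with which it would create a conflict.
\item If all unplaced vertices have load at most $\lambda$ and $N>2(K^2+\lambda)$, then $\psi$ extends to a permutation with no new conflict.
\end{enumerate}
\end{lemma}

\begin{proof}
All unplaced vertices lie in $Z$, so (a) follows from \eqref{eq:blocked}.

For (b), let $X$ be the set of unplaced sources, and take a permutation $\pi$ extending $\psi$ with fewest conflicts. Suppose that some $x\in X$ lies in a conflict, and put $y=\pi(x)$. Exclude $x'\in X\setminus\{x\}$ if
\begin{enumerate}[label=(\roman*)]
\item $\pi(x')$ is adjacent to $\pi(w)$ for some $w\in N(x)$, or
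\item $xx'$ is a conflict, or
\item $x'$ is adjacent to $\pi^{-1}(w)$ for some $w\in N(y)$.
\end{enumerate}
The first sum in \eqref{eq:blocked} counts a pair $(w,\pi(x'))$ in case (i) and the pair $(x',y)$ in case (ii). The second sum counts a pair $(w,x')$ in case (iii). It also counts a pair $(w,x)$, because $x$ lies in a conflict. Hence at most $2(K^2+\lambda)-1<N-1$ vertices are excluded.

Exchange the images of $x$ and a vertex $x'$ that is not excluded. Afterwards neither vertex lies in a conflict, and all other edges keep their images. This contradicts the choice of $\pi$.
\end{proof}

For an integer $g\ge0$, a \emph{$g$-buffer} is an independent set $B\subseteq Z$ of vertices with $p\le D$, partitioned into $\lceil (h+1)/(g+1)\rceil$ scattered \emph{groups} of size $g+1$.

Number the core as $c_1,\dots,c_h$ in non-increasing order of excess. List the groups in a uniformly random order, and order each group uniformly at random. This lists $B$ as $b_0,b_1,\dots$. Put $\alpha(c_i)=b_i$, so that $b_0$ is unused and each $\alpha(c)$ is uniform on $B$. Let $\alpha'$ be an independent copy of $\alpha$. The \emph{random exchange} is the partial bijection
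\[
 c\mapsto\alpha(c),\qquad \alpha'(c)\mapsto c\qquad(c\in C).
\]
It covers the core. The \emph{exposed} targets and sources are the members of
\[
 Y=\bigcup_{i\le\min\{g,h\}}N_Z(\alpha(c_i))\quad\text{and}\quad
 Y'=\bigcup_{i\le\min\{g,h\}}N_Z(\alpha'(c_i)),
\]
respectively. Both unions are disjoint, avoid $B$, and have size at most $Dg$.

\begin{lemma}\label{lem:exchange}
The random exchange has $\bar j(B)^2$ conflicts in expectation. In every outcome, the loads on each side sum to at most $DM$, and the vertices $c_i$ with $i>g$ contribute at most $M/(g+1)$ to any one load.
\end{lemma}

\begin{proof}
Since $B$ is independent, the conflicts correspond to the pairs $(c,c')\in C^2$ for which both $c\,\alpha'(c')$ and $\alpha(c)\,c'$ are edges. Their expected number is $\sum_{c,c'}d_B(c)d_B(c')/|B|^2=\bar j(B)^2$.

Each core vertex contributes to at most $D$ loads on each side. Finally, a vertex of $Z$ has at most one neighbour in each group. So the contribution of the $c_i$ with $i>g$ is at most $\ex(c_{g+1})+\ex(c_{2g+2})+\cdots$. This is at most $M/(g+1)$ by the ordering of $C$.
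\end{proof}

\section{Anchored buffers exist}

Throughout this section and the next, $G$ has $n\ge1000$ vertices and at most $2n-2$ edges. We take $K=17$ and $D=3$.

Start with $C=\emptyset$. As long as some $z\in Z$ has $17p(z)+3j(z)>289$, move it to $C$. The result is a $(17,3)$-core, and all its vertices have degree at least $18$. Put $m_0=e(C)$ and $m_1=e(C,Z)$.

When $c$ is moved, its value of $17p+3j$ is at least $17(17+\ex(c))$. The values of $p$ at the moments of moving sum to $m_0+m_1$, and those of $j$ sum to $m_0$. Hence
\begin{equation}\label{eq:core}
 17h+M\le m_1+\tfrac{20}{17}m_0\le\tfrac{40}{17}n .
\end{equation}

Set $g=\lfloor M/336\rfloor$. An \emph{anchored buffer} $(A,B)$ consists of a $g$-buffer $B$ and a scattered set $A\subseteq Z$ of $3g$ \emph{anchors}, each at distance at least $3$ from $B$.

\begin{lemma}\label{lem:cost}
Every anchored buffer $(A,B)$ satisfies
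\begin{equation}\label{eq:cost}
 \mu(G)\le\bar j(B)^2+2\,\bar j(A)\,\bar p(B).
\end{equation}
Moreover, $\mu(G)\le4$ if all vertices of $B$ have type $(1,2)$, all anchors have $j=1$, and two anchors have different neighbours in $C$.
\end{lemma}

\begin{proof}
Perform the random exchange. Choose the preimages of the exposed targets by a uniformly random injection $Y\to A$, and the images of the exposed sources by a uniformly random injection $Y'\to A$. Call the resulting partial bijection $\psi$.

We first show that every outcome extends to a permutation with no new conflict. By Lemma~\ref{lem:exchange}, each unplaced vertex has load less than $336$, and at most $3M/64$ vertices on each side have load greater than $64$. We place the latter vertices one at a time. The total number of placed sources never exceeds
\[
 2h+6g+\frac{6M}{64}\le2h+\Bigl(\frac1{56}+\frac3{32}\Bigr)M\le\frac2{17}(17h+M)\le\frac{80}{289}n .
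\]
Thus at least $209n/289>723$ vertices on each side remain unplaced. Since $289+336<723$, Lemma~\ref{lem:complete}(a) lets us avoid a conflict at every step. Since $2(289+64)=706<723$, Lemma~\ref{lem:complete}(b) completes the permutation.

It remains to count the conflicts of $\psi$. It maps sources in $C,B,A,Y'$ into $B,C,Y,A$, respectively. The set $A\cup B$ is independent, and no edge joins $A$ to $Y'$. So an edge between placed sources has one of the forms
\[
 C\text{--}C,\quad C\text{--}Y',\quad Y'\text{--}Y',\quad C\text{--}B,\quad C\text{--}A,\quad B\text{--}Y'.
\]
The first three forms are mapped into $A\cup B$ and give no conflict. The fourth gives $\bar j(B)^2$ conflicts in expectation. Given $\alpha$, the expected number of conflicts of the fifth form is
\begin{equation}\label{eq:anchor}
 \sum_{c\in C}\frac{d_A(c)}{|A|}\,|N(\alpha(c))\cap Y|\le\sum_{c\in C}\frac{d_A(c)}{|A|}\,p(\alpha(c)).
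\end{equation}
(If $g=0$, there are no such conflicts.) The right side has expectation $\bar j(A)\bar p(B)$. The sixth form is the fifth form for $\psi^{-1}$, and has the same bound. This proves \eqref{eq:cost}.

For the last assertion, suppose that $\mu(G)\ge5$. The right side of \eqref{eq:cost} equals $5$. Hence every outcome has exactly five conflicts, and \eqref{eq:anchor} is always an equality.

Let the anchors $a,a'$ have core neighbours $c\ne c'$. Then $N_Z(\alpha(c))$ and $N_Z(\alpha(c'))$ are always two-element subsets of $Y$. They differ in some outcome: if they are equal, then $\alpha(c)$ and $\alpha(c')$ lie in different groups, and we may reorder one of these groups because $g\ge1$. Take $y$ in the first set only and $y'$ in the second set only. Consider an outcome with $a\mapsto y$ and $a'\mapsto y'$. Exchanging these two images destroys the conflicts $ac$ and $a'c'$ and creates none. This gives an outcome with three conflicts, a contradiction.
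\end{proof}

We now choose anchored buffers greedily. For $\beta\in\{4/3,3/2\}$, give $z\in Z$ the weight
\[
 \omega(z)=4-p(z)-\beta j(z),
\]
and let $P$ be the set of vertices of positive weight. Let $P_0$ be the set of vertices with $j=0$ and $p\le3$. For $\beta=3/2$, the set $P$ consists of $P_0$ and the vertices of types $(1,0)$, $(1,1)$, $(1,2)$ and $(2,0)$. For $\beta=4/3$, it also contains those of type $(2,1)$. Since $e(G)<2n$,
\[
 \sum_{z\in Z}\omega(z)=4n-2e(G)+2m_0+(2-\beta)m_1-4h>(2-\beta)(17h+M)-4h
\]
by \eqref{eq:core}. Therefore
\begin{equation}\label{eq:weight}
 \sum_{z\in Z}\omega(z)>
 \begin{cases}7h+168g&\text{if }\beta=4/3,\\ \tfrac92h+168g&\text{if }\beta=3/2.\end{cases}
\end{equation}

The \emph{greedy procedure} selects $\ell$ \emph{initial} vertices and then fills the groups of a $g$-buffer one after another. The initial vertices and the members of the unfinished group are \emph{active}. Members of finished groups are \emph{retired}. A vertex of $P$ is \emph{available} if it has distance at least $3$ from every active vertex and at least $2$ from every retired vertex. Each step selects an available vertex whose type $(j,p)$ is lexicographically least. Before any step there are at most $\ell+g$ active vertices and at most $h$ retired vertices.

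\begin{lemma}\label{lem:greedy}
An available vertex exists at every step in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\beta=4/3$ and $\ell=3g$;
\item $\beta=3/2$, $\ell=3g$, and no retired vertex lies in $P_0$;
\item $\beta=3/2$, $\ell=3g+1$, $g\ge1$, and $P_0=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that no vertex is available. Let $W$ be the set of neighbours in $Z$ of the active vertices. Charge the weight of each $z\in P\cup W$ to a selected vertex, using the first rule that applies.
\begin{enumerate}[label=(\roman*)]
\item If $z$ is equal or adjacent to an active vertex, charge that vertex.
\item If $z$ is equal or adjacent to a retired vertex, charge one such vertex.
\item Otherwise, charge the earliest active vertex at distance $2$ from $z$.
\end{enumerate}
Negative weights are charged only under rule (i). All positive weights are charged, so the total charge is at least $\sum_{z\in Z}\omega(z)$.

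Let $x$ be active. A vertex $z$ charged to $x$ under rule (iii) has $p(z)\ge1$ and was available when $x$ was selected. If $j(z)\ge1$, then $\omega(z)\le5/3$. If $j(z)=0$, then $p(z)\ge p(x)$ by the choice of $x$. In both cases $\omega(z)\le\theta:=\max\{4-p(x),5/3\}$. A neighbour $y\in Z$ of $x$, together with its neighbours charged to $x$ under rule (iii), therefore contributes at most
\[
 4-p(y)+\theta(p(y)-1)\le3+16(\theta-1).
\]
Hence $x$ receives at most
\[
 \omega(x)+p(x)\bigl(3+16(\theta-1)\bigr).
\]
For $p(x)=0,1,2,3$, this is at most $4,38,40,42$, respectively. In case (c) we may use $\theta=3/2$, and we have $p(x)\le2$ and $\omega(x)\le5/2-p(x)$. Then $x$ receives less than $23$.

Now let $x$ be retired. Suppose that $x$ has a neighbour of type $(0,1)$. Every path from that neighbour passes through $x$, so it was available when $x$ was selected. Thus $x$ also has type $(0,1)$ and receives at most $6$; this can happen only in case (a). Otherwise every neighbour of $x$ in $Z$ has weight at most $2$, and $x$ receives at most
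\[
 \omega(x)+2p(x)=4+p(x)-\beta j(x).
\]
This is at most $7$ in case (a), and at most $9/2$ in cases (b) and (c).

The total charge in the three cases is thus at most
\[
 7h+42\cdot4g,\qquad \tfrac92h+42\cdot4g,\qquad \tfrac92h+23(4g+1),
\]
respectively. Each bound contradicts \eqref{eq:weight}.
\end{proof}

Any $3g$ initial vertices form an anchored buffer with the groups. Every buffer vertex was available when each initial vertex was selected. Hence
\begin{equation}\label{eq:mono}
 j(a)\le j(b)\qquad\text{for every initial vertex $a$ and every }b\in B .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:upper} with $s=1$ and $q=2$ gives $\mu(K_1\vee R)\ge5$ for every $2$-regular $R$. For the converse, assume that $\mu(G)\ge5$, and keep the notation of Section~3.

We use the following observation twice. Let $(A,B)$ be an anchored buffer with $\bar j(A)\le1$, in which every buffer vertex has $j\ge1$ and $2j+p\le4$. Then \eqref{eq:cost} gives
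\[
 5\le\bar j(B)^2+2\bar j(A)\bar p(B)\le\bar j(B)^2+2\bigl(4-2\bar j(B)\bigr)=4+\bigl(2-\bar j(B)\bigr)^2\le5 .
\]
Equality holds throughout, so
\begin{equation}\label{eq:tight}
 \bar j(A)=1\quad\text{and every vertex of $B$ has type }(1,2).
\end{equation}

\medskip\noindent\emph{Step 1: $g\ge1$ and $P_0=\emptyset$.}
Run the greedy procedure with $\beta=4/3$ and $\ell=3g$. Since $\bar j(B)\le2$, inequality \eqref{eq:cost} forces $\bar j(A)>0$. So $g\ge1$, and $P_0$ ran out of available vertices before all anchors were selected.

Run the procedure again with $\beta=3/2$, beginning with the same selections from $P_0$. No buffer vertex can lie in $P_0$, so the procedure finishes by Lemma~\ref{lem:greedy}(b). If some anchor had $j=2$, then by \eqref{eq:mono} all buffer vertices would have type $(2,0)$, and \eqref{eq:cost} would give $\mu(G)\le4$. Thus all anchors have $j\le1$, and \eqref{eq:tight} shows that all have $j=1$. In particular the first anchor is not in $P_0$, so $P_0=\emptyset$.

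From now on, $\beta=3/2$.

\medskip\noindent\emph{Step 2: every vertex of $P$ has type $(1,2)$.}
Run the procedure with $\ell=3g+1$, as Lemma~\ref{lem:greedy}(c) allows. Let $z^*$ be the first initial vertex, and let $A$ consist of the others. As in Step 1, all anchors have $j=1$.

Suppose that $P$ has a vertex of a type other than $(1,2)$. If type $(1,0)$ or $(1,1)$ occurs, then $z^*$ has one of these types, and we put $z=z^*$. Otherwise let $z$ have type $(2,0)$, so that $z$ is isolated in $G[Z]$. In both cases $z\notin A$, and $z$ has distance at least $3$ from every other selected vertex. If $z\notin B$, substitute it for any one buffer vertex. The resulting anchored buffer contradicts \eqref{eq:tight}.

It follows that $2j(z)+p(z)\ge4$ for all $z\in Z$. Call $z$ \emph{tight} if equality holds. A tight vertex has type $(1,2)$ or $(0,4)$. Each vertex of $P$ has weight $1/2$, so \eqref{eq:weight} gives
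\[
 |P|>9h+336g .
\]

\medskip\noindent\emph{Step 3: all tight vertices have the same neighbourhood in $C$.}
At most $1+17p(z)$ vertices lie within distance $2$ of $z$. This is at most $69$ if $z$ is tight, and at most $35$ if $z\in P$.

Suppose that two tight vertices have different neighbourhoods in $C$. Since $|P|>138$, some $z'\in P$ has distance at least $3$ from both. One of the two, say $z$, satisfies $N_C(z)\ne N_C(z')$. Take $z$ and $z'$ as the first two anchors, and select the other anchors and the buffer greedily from $P$. This is possible because at most
\[
 69+35(4g-1)+3h<|P|
\]
vertices of $P$ are unavailable at any step. If $z$ has type $(0,4)$, then \eqref{eq:cost} gives $\mu(G)\le1+4\bar j(A)<5$. If $z$ has type $(1,2)$, then the last assertion of Lemma~\ref{lem:cost} gives $\mu(G)\le4$. Both are contradictions.

\medskip\noindent\emph{Step 4: the core is a single vertex.}
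Since $P\ne\emptyset$, Step 3 shows that all tight vertices have type $(1,2)$ and share one core neighbour $v$. For $z\in Z$, let $j'(z)$ be the number of its neighbours in $C\setminus\{v\}$. If $j'(z)\ge1$, then $2j(z)+p(z)\ge\max\{5,2j'(z)\}$. Hence
\[
 2j(z)+p(z)\ge4+\tfrac12j'(z)\qquad\text{for all }z\in Z.
\]
Core vertices have degree at least $18$, so
\begin{align*}
 4n-4\ge2e(G)&=2m_0+\sum_{z\in Z}\bigl(2j(z)+p(z)\bigr)\\
 &\ge4(n-h)+\frac12\sum_{c\in C\setminus\{v\}}d(c)\ge4n-4+5(h-1).
\end{align*}
Thus $h=1$ and every vertex of $Z$ is tight. So $v$ is adjacent to all other vertices and $G-v$ is $2$-regular. \qed

\section{Proof of Theorem~\ref{thm:general}}

Put $q=t-2s$. Then $q\ge\max\{2,s\}$ and
\begin{equation}\label{eq:k}
 k=2rs-3s^2+2=s^2+2\bigl(s(q-1)+1\bigr).
\end{equation}
Lemmas~\ref{lem:upper} and~\ref{lem:girth} give the upper bound when $n\ge5t^{s+1}$.

For the lower bound, let $G$ have $n\ge(10t)^{21}$ vertices and $\mu(G)\ge k$. We may assume that $e(G)\le tn/2$, since otherwise the bound already holds. Set
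\[
 Q=10t,\qquad \gamma=Q^{-5},\qquad \varepsilon=Q^{-6},\qquad K=g=Q^7 .
\]
The vertices of degree greater than $K$ form a $(K,t)$-core $C$, and
\[
 h\le\frac{\varepsilon n}{10},\qquad \frac M{g+1}\le\frac{\varepsilon n}{20},\qquad \varepsilon n\ge Q^{15}.
\]
Let $U\subseteq C$ be the set of vertices with at most $\varepsilon n$ non-neighbours, and put $u=|U|$. Summing degrees gives $u\le t$.

\begin{lemma}\label{lem:types}
If at least $\gamma n$ vertices of $Z$ have type $(j,p)$, where $2j+p\le t$, then $(j,p)=(u,t-2u)$.
\end{lemma}

\begin{proof}
Since $u\varepsilon n<\gamma n$, one of these vertices is adjacent to all of $U$. Thus $u\le j$. We can choose a $g$-buffer greedily among them, because at most $(t+1)h+g(1+tK)<\gamma n$ are unavailable at any step. By Lemma~\ref{lem:exchange}, some outcome of the random exchange has at most $j^2$ conflicts. Fix such an outcome.

Pair the exposed vertices, one at a time, with unplaced vertices that are not exposed. An exposed target $y$ is adjacent to $\alpha(c_i)$ for exactly one $i\le g$. By \eqref{eq:blocked} and Lemma~\ref{lem:exchange}, at most $K^2+\varepsilon n/20$ candidate partners create a conflict not containing $c_i$. At most $2h+2tg$ sources are placed or exposed. These two numbers sum to less than $\varepsilon n$. If $c_i\notin U$, we can therefore choose a non-neighbour of $c_i$ and create no conflict. If $c_i\in U$, we create at most one. Treat exposed sources in the same way.

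This creates at most $2up$ conflicts in total. All remaining loads are at most $\varepsilon n/20$, so Lemma~\ref{lem:complete}(b) gives $\mu(G)\le j^2+2up$.

If $2j+p\le r$, then $\mu(G)\le j^2+2j(r-2j)\le r^2/3<k$. Hence $2j+p=t$. If $u\le j-1$, then
\[
 \mu(G)\le j^2+2(j-1)(t-2j)\le\frac{(t+2)^2}3-2t=\frac{r^2}3+1<k .
\]
Hence $u=j$.
\end{proof}

Put $q'=t-2u$. Call $z\in Z$ \emph{good} if $N_C(z)=U$ and $p(z)=q'$, and \emph{bad} otherwise. There are at most $t^2$ types with $2j+p\le t$. By Lemma~\ref{lem:types}, at most $t^2\gamma n$ vertices have such a type other than $(u,q')$. Also
\[
 \sum_{z\in Z}\bigl(2j(z)+p(z)-t\bigr)\le2e(G)-t(n-h)\le th .
\]
So the positive terms of this sum total at most $th+t^3\gamma n\le2t^3\gamma n$. It follows that there are at most $t^2\gamma n+2t^3\gamma n+u\varepsilon n\le3t^3\gamma n$ bad vertices, and
\begin{equation}\label{eq:bad}
 \sum_{z\text{ bad}}d(z)\le3t^4\gamma n+2t^3\gamma n\le\frac n{100t}.
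\end{equation}
In particular, at least $0.9n$ vertices are good, and $q'\ge0$.

Let $R=G-U$. For $L\subseteq V(R)$, let $\cov(L)$ be the number of edges of $R$ that meet $L$.

\begin{lemma}\label{lem:L}
Let $L\subseteq V(R)$ have size $u$. Then $R-L$ has a permutation with no conflict. It can be chosen to map any given vertex $z$ of $R-L$ to any given good vertex $y\notin L$. Consequently,
\begin{equation}\label{eq:cov}
 k\le\mu(G)\le u^2+2\cov(L).
\end{equation}
\end{lemma}

\begin{proof}
The set $C'=C\setminus(U\cup L)$ is a $(K,t)$-core of $R-L$. It has no good neighbours, so its total excess is at most $n/(100t)$ by \eqref{eq:bad}.

Choose greedily an independent set $B$ of $|C'|$ good vertices. We require it to avoid $L$, $y$ and $N(y)$, and also $z$ and $N(z)$ if $z\in Z$. Exchange $C'$ with $B$, and then define or redefine the image of $z$ to be $y$. Every edge between placed sources lies in $C'\cup\{z\}$, and this set is mapped into the independent set $B\cup\{y\}$. So there is no conflict, and Lemma~\ref{lem:complete}(b) completes the permutation.

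Extend it to $G$ by exchanging $U$ with $L$. A conflict now either joins $U$ to $L$, or is an edge of $R$ meeting $L$, or is mapped to such an edge. This gives \eqref{eq:cov}.
\end{proof}

In particular $u\ge1$. To apply \eqref{eq:cov}, we look for sets with small cover. Let $J\subseteq V(R)$ have at most $t$ vertices, and let $F_J$ be the graph induced by the good vertices outside $J$. By \eqref{eq:bad}, at most $n/(100t)+t^2$ vertices of $F_J$ have degree less than $q'$ in $F_J$. If all components of $F_J$ have fewer than $t$ vertices, then there are more than $n/(2t)$ components. Hence:
\begin{itemize}
\item[$(*)$] $F_J$ has a component with at least $t$ vertices, or at least $t$ components that are $q'$-regular.
\end{itemize}
If $q'\ge2$ and $1\le i\le t$, it follows that some $i$ vertices of $F_J$ span at least $i-1$ edges. Indeed, take a connected set, or take whole regular components together with a connected part of one more. This set $L$ satisfies
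\begin{equation}\label{eq:tree}
 |L|=i,\qquad L\cap J=\emptyset,\qquad \cov(L)\le i(q'-1)+1 .
\end{equation}

\medskip\noindent\emph{Step 1: $u=s$.}
Suppose that $q'=0$. Then $r=2u-1$, and \eqref{eq:cov} gives $k\le u^2$. But $r^2/3=u^2-1+(u-2)^2/3$, so $k\ge u^2+1$.

Suppose that $q'=1$. Then $r=2u$ and $u\ge2$. By $(*)$, some $u$-set $L$ has $\cov(L)=\lceil u/2\rceil$. So \eqref{eq:cov} gives $k\le u^2+2\lceil u/2\rceil\le u^2+\lfloor u^2/3\rfloor+1=k-1$.

Hence $q'\ge2$, and \eqref{eq:cov} and \eqref{eq:tree} give $k\le2ru-3u^2+2$. Over the integers, the right side has its unique maximum at $u=s$, where it equals $k$. So $u=s$ and $q'=q$.

\medskip\noindent\emph{Step 2: every vertex of $U$ is adjacent to all other vertices.}
Since $q\ge s$, statement $(*)$ gives a tree on $s+1$ good vertices. Let $y$ be a leaf of this tree, let $x$ be its neighbour in the tree, and let $L$ consist of the $s$ vertices other than $y$. Then $s^2+2\cov(L)\le k$ by \eqref{eq:k}.

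Suppose that $v\in U$ has a non-neighbour $z$. Then $z$ is not good, so $z\notin L$. If $z\in U$, choose the exchange of $U$ with $L$ in Lemma~\ref{lem:L} so that $v$ and $z$ go to adjacent vertices. If $z\notin U$, arrange that $v\mapsto x$ and $z\mapsto y$. In both cases some edge of $R$ meeting $L$ is the image of a non-edge. The count in \eqref{eq:cov} then drops by one, giving $\mu(G)\le k-1$, a contradiction.

\medskip\noindent\emph{Step 3: $e(R)\ge q(n-s)/2$.}
By \eqref{eq:k} and \eqref{eq:cov}, every $s$-set $L\subseteq V(R)$ has $\cov(L)\ge s(q-1)+1$. Repeatedly delete from $R$ a vertex of current degree at most $q-1$. After $s$ deletions, the deleted set would have cover at most $s(q-1)$. So the process stops with a deleted set $J$ of size less than $s$, and $R-J$ has minimum degree at least $q$.

Take $L$ from \eqref{eq:tree} with $i=s-|J|$. Then
\[
 \cov(J)\ge\cov(J\cup L)-\cov(L)\ge|J|(q-1),
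\]
and therefore
\begin{equation}\label{eq:last}
 e(R)=e(R-J)+\cov(J)\ge\frac{q(n-s)}2+\frac{(q-2)|J|}2\ge\frac{q(n-s)}2 .
\end{equation}
By Step 2, $e(G)=\binom s2+s(n-s)+e(R)\ge\binom s2+t(n-s)/2$. Since $e(G)$ is an integer, the theorem follows. \qed

\section{Concluding remarks}

The equality in Theorem~\ref{thm:general} needs $n$ to be superexponential in $r$. Suppose that $q\ge3$, that $n-s$ is even, and that equality holds for some $n\ge(10t)^{21}$. For an extremal graph, \eqref{eq:last} forces $J=\emptyset$ and $R$ to be $q$-regular. A cycle of length at most $s$ in $R$ would extend to an $s$-set spanning at least $s$ edges, contrary to \eqref{eq:cov}. So $R$ has girth greater than $s$, and $n>(q-1)^{\lfloor s/2\rfloor}$. The order from which the formula always holds is therefore $r^{\Theta(r)}$.

The number $1000$ in Theorem~\ref{thm:main} can probably be lowered by finer bookkeeping. However, Lemma~\ref{lem:complete}(b) needs more than $2K^2$ unplaced vertices, so very small orders seem to require another method. We know no counterexample to Conjecture~\ref{conj} with more than eight vertices.

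\begin{conjecture}
$f(n,5)=2n-2$ for every $n\ge9$.
\end{conjecture}

\end{document}
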